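\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\cM}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}

\title{Reflexivity of Hilbert modules over arbitrary $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Hilbert module over a separable $C^*$-algebra equals its
second dual module. Among all $C^*$-algebras, we characterize those over which
every Hilbert module is reflexive, and those over which every countably
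generated Hilbert module is reflexive. The second result solves the
noncommutative reflexivity problem of Frank, Manuilov and Troitsky: their
conjectured criterion holds for one-sided ideals with a suitable notion of
product, and fails for two-sided ideals and for subalgebras. We also prove
converses to Paschke's theorem that von Neumann algebras have nonreflexive
modules. For example, a unital simple $C^*$-algebra with a tracial state has a
nonreflexive countably generated Hilbert module if and only if it is a
$\mathrm{II}_1$ factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a right Hilbert module over a $C^*$-algebra $A$. Its dual $M'$ is
the Banach left $A$-module of bounded module maps $M\to A$. Its second dual
$M''$ consists of the bounded left module maps $M'\to A$. The module $M$ is
\emph{reflexive} if the evaluation map $M\to M''$ is onto. Following
\cite{FMT}, we call $A$ \emph{$C^*$-reflexive} if every countably generated
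Hilbert $A$-module is reflexive.

\subsection*{Previous results}
Paschke \cite{Pa2} proved that $M''$ is always a Hilbert module. Over a von
Neumann algebra $M''$ can be identified with $M'$, and infinite-dimensional
von Neumann algebras are not $C^*$-reflexive \cite{Pa1}. The identification
extends to monotone complete algebras by work of Hamana, Lin and Frank; see
\cite{Fr,MT}. In the positive direction, Trofimov \cite{Tr1} proved that the
unitized algebra of compact operators is $C^*$-reflexive. So is $C(X)$ for
compact metric $X$, by Mishchenko \cite{Mi} and Trofimov \cite{Tr2}, with a
correction in \cite{FMT0}.

The strongest general result is due to Frank, Manuilov and Troitsky
\cite{FMT}. They proved that $C(X)$ fails to be $C^*$-reflexive exactly when it
canonically contains the product $\prod_k I_k$ of a sequence of nonzero
orthogonal ideals. They conjectured that the same condition is a criterion for
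all $C^*$-algebras. To my knowledge, no noncommutative criterion has been
proved since, and it was not known whether every separable $C^*$-algebra is
$C^*$-reflexive.

\subsection*{New results}
The first theorem has no countability assumption on the module.

\begin{main}\label{A}
Every Hilbert module over a separable $C^*$-algebra is reflexive.
\end{main}

Write $A^1=A$ if $A$ is unital, and let $A^1$ be the unitization otherwise.
For a pure state $\f$ of $A$, extended to $A^1$, put
\[
R_\f=\{y\in A^1:\f(yy^*)=0\}=\{y\in A^1:\f(yA^1)=0\}.
\]
The obstruction to reflexivity is the following Stone--\v Cech property.

\begin{dfn}
A closed right ideal $J$ of $A^1$ is a \emph{$\beta$-ideal} if every bounded
module map $J\to A^1$ is left multiplication by a unique element of $A^1$.
\end{dfn}

Let $B$ be a hereditary $C^*$-subalgebra of $A$, with open projection
$p\in A^{**}$. Its space of quasi-multipliers is
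$QM(B)=\{t\in pA^{**}p:BtB\subset B\}$. We write $A=QM(B)$ if $a\mapsto pap$
is a bijection from $A$ onto $QM(B)$.

\begin{main}\label{B}
For any $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every Hilbert $A$-module is reflexive.
\item[(ii)] For each pure state $\f$ of $A$, the Hilbert $A$-module
$R_\f\cap A$ is reflexive.
\item[(iii)] There is no pure state $\f$ of $A$ for which $R_\f$ is a
$\beta$-ideal.
\end{enumerate}
If $A$ is unital, these are also equivalent to:
\begin{enumerate}
\item[(iv)] There is no proper hereditary $C^*$-subalgebra $B$ with $A=QM(B)$.
\end{enumerate}
\end{main}

One consequence is that property (i) for $\ell^\infty/c_0$ is independent of
ZFC (Corollary~\ref{comm}).

To state the countably generated criterion, let $L_1,L_2,\dots$ be nonzero
closed left ideals of $A$ that are \emph{orthogonal}, meaning $L_kL_l^*=0$ for
$k\neq l$. Their \emph{row product} $P$ is the Banach left $A$-module of
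sequences $x_k\in L_k$ for which the norm
\[
\sup_n\Bigl\|\sum_{k\le n}x_k\Bigr\|
=\sup_n\Bigl\|\sum_{k\le n}x_kx_k^*\Bigr\|^{1/2}
\]
is finite.

\begin{dfn}
The sequence $(L_k)$ is \emph{summable} if for each $(x_k)\in P$ there is
$s\in A$ such that
\begin{enumerate}
\item[(S1)] $sy^*=x_ky^*$ for all $k$ and all $y\in L_k$;
\item[(S2)] $sb=0$ whenever $b\in A$ and $L_kb=0$ for all $k$.
\end{enumerate}
\end{dfn}

The element $s$ is unique. Indeed, the difference $d$ of two solutions
satisfies $L_kd^*=0$ for all $k$, so $dd^*=0$ by (S2). We write
$s=\Sigma(x_k)$.

For two-sided ideals, $P$ is the usual product $\prod_kL_k$. For $A=C(X)$ and
$L_k=C_0(U_k)$, the two conditions say that $s=x_k$ on $U_k$ and $s=0$ off the
closure of $\bigcup_kU_k$. Thus in the commutative case $\Sigma$ is the
canonical inclusion constructed in \cite{FMT}.

\begin{main}\label{C}
For any $C^*$-algebra $A$ the following are equivalent.
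\begin{enumerate}
\item[(a)] $A$ is not $C^*$-reflexive.
\item[(b)] The standard module $\ell^2(A)$ is not reflexive.
\item[(c)] There is a noninvertible $h\in A^1$, with $0\le h\le1$ and
$1-h\in A$, such that for every $b\in A^1$ with $b^*b\le h^2$ the equation
$b=ch$ has exactly one solution $c\in A^1$.
\item[(d)] $A$ has a summable sequence of nonzero orthogonal closed left ideals.
\item[(e)] The right ideal $\ov{bA}$ is not reflexive for some $b\in A_+$.
\end{enumerate}
If these hold, then $A$ contains a subspace isometric to $\ell^\infty$.
\end{main}

The equivalence of (a) and (d) is the noncommutative form of the criterion in
\cite{FMT}. Condition (c) says that the Douglas factorization lemma holds, with
uniqueness, for one noninvertible element. It shows, for instance, that a
unital algebra is $C^*$-reflexive if each of its noninvertible positive
elements is a zero divisor. This applies to $\ell^\infty/c_0$ and to the
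Calkin algebra.

The last two theorems show that in large classes of algebras, those of
Paschke's type are the only ones that fail to be $C^*$-reflexive. If $\cM$ is
a factor of type $\mathrm{II}_\infty$, let $\cM_0$ be the norm-closed ideal
generated by its finite projections. For any other factor put $\cM_0=\cM$.

\begin{main}\label{D}
Let $A$ be a weakly dense $C^*$-subalgebra of an infinite-dimensional
$\sigma$-finite factor $\cM$. Then $A$ fails to be $C^*$-reflexive if and only
if $\cM_0\subset A$.
\end{main}

In particular, every irreducible $C^*$-algebra on $\ell^2$ other than
$B(\ell^2)$ is $C^*$-reflexive. This includes the uniform Roe algebras of
infinite discrete metric spaces of bounded geometry.

\begin{main}\label{E}
Let $A$ be a unital simple $C^*$-algebra.
\begin{enumerate}
\item If $A$ has a tracial state, then $A$ fails to be $C^*$-reflexive if and
only if it is a $\mathrm{II}_1$ factor.
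\item If $A$ is purely infinite, then $A$ fails to be $C^*$-reflexive if and
only if it is monotone $\sigma$-complete.
\end{enumerate}
\end{main}

Here monotone $\sigma$-complete means that every bounded increasing sequence
of self-adjoint elements has a supremum. For the remaining simple algebras I
have no description more explicit than Theorem~\ref{C}.

\subsection*{The wording of the conjecture}
The commutative condition is phrased in \cite{FMT} both with ideals and with
$C^*$-subalgebras. Neither phrasing gives a criterion in general. The algebra
$B(\ell^2)$ is not $C^*$-reflexive, yet it has no two nonzero orthogonal
two-sided ideals. The algebra $\ell^\infty+K(\ell^2)$ is $C^*$-reflexive by
Theorem~\ref{D}, yet it canonically contains the product of its orthogonal
hereditary subalgebras $\C e_{kk}$. This is why Theorem~\ref{C} uses one-sided
ideals and row products.

\medskip
Standard facts on $C^*$-algebras and factors, including the Kadison
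transitivity and Kaplansky density theorems, can be found in \cite{PeBook,Ta}.

\section{Second duals and $\beta$-ideals}

Inner products are linear in the second variable. The module actions on $M'$
and $M''$ are $(af)(m)=af(m)$ and $(Fa)(f)=F(f)a$. We regard $M$ as a
submodule of $M''$ through $m(f)=f(m)$. For $m\in M$ and $F\in M''$, define
$\wh m,\wh F\in M'$ by
\[
\wh m(n)=\ip mn,\qquad \wh F(n)=F(\wh n)^*\qquad(n\in M).
\]
We use the following theorem of Paschke \cite[Theorem 2.4]{Pa2}, which is also
stated in \cite[\S2]{MT}.

\medskip\noindent
\textbf{Paschke's theorem.}
\emph{The formula $\ip FG=G(\wh F)$ defines an $A$-valued inner product on
$M''$. It extends the inner product of $M$ and induces the operator norm.}
\medskip

In particular $\ip Fm=\wh F(m)$, and
\begin{equation}\label{inj}
F(\wh m)=0\ \text{ for all } m\in M\quad\Longrightarrow\quad F=0.
\end{equation}

A Hilbert $A$-module $M$ is also a Hilbert $A^1$-module. Since $M=\ov{MA}$, its
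dual is the same over both algebras. Its second dual over $A$ is the closed
submodule of its second dual over $A^1$ that consists of the $A$-valued maps.
So the nonunital case of Paschke's theorem follows from the unital case.

\begin{lem}\label{beta}
Let $A$ be unital, let $J$ be a closed right ideal, and let $i\in J'$ be the
inclusion $J\to A$. Then $J$ is a $\beta$-ideal if and only if $E(i)=1$ for
some $E\in J''$. In that case $\|ai\|=\|a\|$ for all $a\in A$, and every closed
right ideal containing $J$ is a $\beta$-ideal.
\end{lem}

\begin{proof}
If $J$ is a $\beta$-ideal, then $a\mapsto ai$ is a bounded bijective left
module map $A\to J'$. Take $E$ to be its inverse.

Conversely, suppose $E(i)=1$. For $z\in J$ we have $\wh z=z^*i$, so
$E(\wh z)=z^*$. Hence $(Ey)(\wh z)=z^*y=y(\wh z)$ for all $y,z\in J$. By
\eqref{inj}, $Ey=y$ in $J''$, which means that
\[
f(y)=E(f)\,y\qquad(f\in J',\ y\in J).
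\]
Since $E(ai)=a$, the element implementing $f$ is unique. So $J$ is a
$\beta$-ideal.

We have also shown that $\wh E=i$. Thus $\ip EE=E(i)=1$, so $\|E\|=1$ and
$\|a\|=\|E(ai)\|\le\|ai\|\le\|a\|$. Finally, if $J_1\supset J$ is a closed right
ideal, then $f\mapsto E(f|_J)$ is an element of $J_1''$ that sends the
inclusion to $1$.
\end{proof}

\begin{lem}\label{QM}
Let $A$ be unital and let $B$ be a hereditary $C^*$-subalgebra. Then
$J=\ov{BA}$ is a $\beta$-ideal if and only if $A=QM(B)$.
\end{lem}

\begin{proof}
Let $p$ be the open projection of $B$, so that $J=A\cap pA^{**}$ and
$B=A\cap pA^{**}p$.

Suppose $J$ is a $\beta$-ideal. If $pap=0$, then $J^*aJ=0$. Applying uniqueness
twice gives $J^*a=0$ and then $a=0$. Now let $t\in QM(B)$, so that
$J^*tJ\subset A$. For $y\in J$ there is a unique $g(y)\in A$ with
$y^*tz=g(y)^*z$ for all $z\in J$. By uniqueness $g$ is a module map, and by
Lemma~\ref{beta} it is bounded. Hence $g(y)=a^*y$ for some $a\in A$. Then
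$y^*tz=y^*az$ for all $y,z\in J$, so $t=pap$.

Conversely, suppose $A=QM(B)$ and let $f\in J'$. Let $(u_\lambda)$ be an
approximate unit of $B$, and let $t\in A^{**}$ be a weak$^*$ cluster point of
$f(u_\lambda)$. Then $f(y)=ty$ for $y\in J$. Therefore $ptp\in QM(B)$, and
$ptp=pap$ for some $a\in A$. For $y\in J$, the element $d=f(y)-ay$ of $A$
satisfies $pd=0$. So $pdp=0$, and hence $d=0$. The element $a$ is unique
because $aJ=0$ implies $pap=0$.
\end{proof}

\section{Every nonreflexive module produces a $\beta$-ideal}

The next lemma is a normalized form of the separation of submodules by pure
states, which underlies the local--global principle of Pierrot \cite{Pi} and
Kaad--Lesch \cite{KL}. We need the exact normalization, so we give a proof.

\begin{lem}\label{sep}
Let $A$ be unital and let $M$ be a proper closed submodule of a Hilbert
$A$-module $N$. There are a pure state $\f$ of $A$ and an element $x\in N$ with
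\[
\|x\|=1,\qquad \f(\ip xx)=1,\qquad \f(\ip xm)=0\quad(m\in M).
\]
\end{lem}

\begin{proof}
Let $D$ be the algebra of compact operators on the module $N\oplus A$, and let
$e\in D$ be the projection onto $A$. Identify $A$ with $eDe$ and $N$ with
$(1-e)De$, so that $\ip xy=x^*y$. The span of $DeD$ is dense in $D$.

The operators in $D$ with range in $M\oplus A$ form a closed right ideal $R$.
It contains $e$ and $M$. It is proper because it contains no element of
$N\setminus M$. A proper closed right ideal is annihilated by a pure state.
Hence there are an irreducible representation $\pi$ of $D$ on a Hilbert space
$H$ and a unit vector $\xi\in H$ with $\pi(d)^*\xi=0$ for all $d\in R$. In
particular $\pi(e)\xi=0$.

Since $e$ generates $D$ as an ideal, there is a unit vector $\eta\in\pi(e)H$.
By Kadison transitivity, $\pi(u)\eta=\xi$ for some unitary $u\in D^1$. Put
$x=(1-e)ue\in N$. Then $\|x\|\le1$ and $\pi(x)\eta=\xi$.

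Let $\f$ be the vector state of $A=eDe$ given by $\eta$. It is pure, because
$eDe$ acts irreducibly on $\pi(e)H$. We have $\f(x^*x)=\|\xi\|^2=1$. For
$m\in M$ we have $\pi(m^*x)\eta=\pi(m)^*\xi=0$, so $\f(x^*m)=0$.
\end{proof}

The following proposition is the main step in the proofs of Theorems
\ref{A}, \ref{B} and~\ref{C}.

\begin{prop}\label{key}
Let $A$ be any $C^*$-algebra and let $M$ be a nonreflexive Hilbert $A$-module.
There are $x\in M''$ of norm one and a pure state $\f$ of $A$ such that the
closed right ideal $J$ of $A^1$ generated by
\[
\wh x(M)\quad\text{and}\quad 1-\ip xx
\]
is a $\beta$-ideal contained in $R_\f$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{sep} to the Hilbert $A^1$-modules $M\subsetneq M''$. This
gives $x\in M''$ and a pure state $\f$ of $A^1$. Since $\ip xx\in A$ and
$\f(\ip xx)=1$, the restriction of $\f$ to $A$ is a pure state.

Let $a\in A^1$ and $m\in M$. Then $\f(\wh x(m)a)=\f(\ip x{ma})=0$. The element
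$1-\ip xx$ is positive and $\f$ vanishes on it, so $\f((1-\ip xx)a)=0$ by the
Cauchy--Schwarz inequality. Hence $J\subset R_\f$.

Let $J'$ and $J''$ be the duals of $J$ over $A^1$. Since $\wh x$ maps $M$ into
$J$, we have $f\circ\wh x\in M'$ for each $f\in J'$. Define
\[
E(f)=x(f\circ\wh x)+f\bigl(1-\ip xx\bigr)\qquad(f\in J').
\]
This is a bounded left $A^1$-module map, so $E\in J''$. For the inclusion $i$
we get
\[
E(i)=x(\wh x)+1-\ip xx=1.
\]
By Lemma~\ref{beta}, $J$ is a $\beta$-ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Suppose $R_\f$ is a $\beta$-ideal, and take
$E\in R_\f''$ as in Lemma~\ref{beta}. Put $M=R_\f\cap A$. By Kadison
transitivity there is $a\in A$ with $0\le a\le1$ and $\f(a)=1$. This element
fixes the GNS vector of $\f$, so $aR_\f\subset M$. For $f\in M'$ define
$f_a\in R_\f'$ by $f_a(y)=f(ay)$, and put $F(f)=E(f_a)\,a\in A$. Then
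$F\in M''$, and $F$ sends the inclusion $M\to A$ to $a^2$. An element $m\in M$
sends this inclusion to $m$. Since $a^2\notin M$, we conclude that $F\notin M$.

(iii)$\Rightarrow$(i). If some Hilbert $A$-module is not reflexive, then by
Proposition~\ref{key} some $R_\f$ contains a $\beta$-ideal. By
Lemma~\ref{beta}, $R_\f$ is itself a $\beta$-ideal.

Now let $A$ be unital. Every proper closed right ideal lies in some $R_\f$. So
by Lemma~\ref{beta}, (iii) says that $A$ has no proper $\beta$-ideal. By
Lemma~\ref{QM} and the correspondence between closed right ideals and
hereditary subalgebras, this is (iv).
\end{proof}

\begin{cor}\label{comm}
Let $X$ be a compact Hausdorff space. All Hilbert $C(X)$-modules are reflexive
if and only if there is no nonisolated point $t$ with
$X=\beta(X\setminus\{t\})$. If ZFC is consistent, the statement that all Hilbert
modules over $\ell^\infty/c_0$ are reflexive is independent of ZFC.
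\end{cor}

\begin{proof}
For open $U\subset X$ we have $QM(C_0(U))=C_b(U)$. So $C_0(U)$ is a
$\beta$-ideal exactly when $U$ is dense and $X$ is its Stone--\v Cech
compactification. The first assertion now follows from Theorem~\ref{B}. (The
nonreflexivity of $C_0(U)$ over $C_b(U)$, for noncompact $U$, is known; see
\cite[\S3]{MT}.)

Take $X=\beta\N\setminus\N$. Under the continuum hypothesis, no proper dense
subspace $Y$ has $\beta Y=X$, by Fine and Gillman \cite{FG}. On the other hand,
van Douwen, Kunen and van Mill \cite{DKM} proved it consistent that
$\beta(X\setminus\{t\})=X$ for every $t\in X$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{C}}

Let $h\in A^1$ be positive and put $J=\ov{hA^1}$. If $f\in J'$ and $\|f\|\le1$,
then $\|f(h)(h+\e)^{-1}\|\le1$ for all $\e>0$, so $f(h)^*f(h)\le h^2$.
Conversely, if $b^*b\le h^2$, then $hz\mapsto bz$ extends to a contractive
module map on $J$. Also, $J$ is proper exactly when $h$ is not invertible.
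Therefore condition (c) says that
\[
\ov{hA^1}\ \text{ is a proper $\beta$-ideal for some $h$ with $0\le h\le1$
and $1-h\in A$.}
\]

\begin{lem}\label{count}
Let $M$ be a nonreflexive Hilbert $A$-module. Suppose that $A$ is separable,
or that $M$ is countably generated, or that $M=\ell^2(A)$. Then \textup{(c)}
holds.
\end{lem}

\begin{proof}
Take $x$ and $J$ from Proposition~\ref{key}. We claim that the closed right
ideal $\ov{\wh x(M)}$ of $A$ is countably generated. This is clear in the first
two cases. In the third, let $f_n\in M'$ be the $n$th coordinate map. If $m$ has
the entry $a$ in place $n$ and zeros elsewhere, then $\wh m=a^*f_n$, so
$\wh x(m)=x(f_n)^*a$. Thus the elements $x(f_n)^*\in A$ are generators.

Choose generators $y_n$ of norm at most one, and put
\[
h_0=1-\ip xx+\sum_n2^{-n}y_ny_n^*,\qquad h=\min(h_0,1).
\]
An inequality $yy^*\le Ch_0$ implies $y\in\ov{h_0A^1}$. Hence
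$J=\ov{h_0A^1}=\ov{hA^1}$. Finally $1-h=(1-h_0)_+\in A$.
\end{proof}

\subsection*{Consequences of (c)}
Fix $h$ as in (c) and put $J=\ov{hA^1}$. By uniqueness and by taking adjoints,
\begin{equation}\label{cancel}
ch=0\ \text{ or }\ hc=0\quad\Longrightarrow\quad c=0\qquad(c\in A^1).
\end{equation}
In particular, $0$ is not an isolated point of the spectrum $\sigma(h)$.

We first extend the functional calculus of $h$ to $C_b((0,1])$. Let $t$ denote
the identity function. For $v\in C_b((0,1])$, the function $tv$ lies in
$C_0((0,1])$ and $|tv|^2\le\|v\|^2t^2$. By (c) there is a unique $v(h)\in A^1$
with
\[
v(h)\,h=(tv)(h).
\]
This agrees with the usual calculus on $C([0,1])$. Since
$(hv(h)-v(h)h)h=0$, the element $v(h)$ commutes with $h$. Approximation by
polynomials without constant term gives $v(h)g(h)=(vg)(h)$ for
$g\in C_0((0,1])$. Consequently
\[
v(h)w(h)h=(tvw)(h),\qquad v(h)^*h=(hv(h))^*=(t\bar v)(h).
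\]
By \eqref{cancel}, $v\mapsto v(h)$ is a $*$-homomorphism. If $v$ vanishes on
$[\frac12,1]$, then $v$ is divisible by $1-t$ in $C_b((0,1])$, so $v(h)\in A$.

Choose points $t_k\in\sigma(h)\cap(0,\frac12)$ strictly decreasing to $0$.
Choose pairwise disjoint compact intervals $I_k\subset(0,\frac12)$ with $t_k$
in the interior of $I_k$; then $\max I_k\to0$. Choose continuous
$[0,1]$-valued functions $g_k,u_k$ supported in $I_k$, with $g_k(t_k)=1$ and
$u_kg_k=g_k$. Put
\begin{equation}\label{data}
a_k=g_k(h),\qquad L_k=\ov{Aa_k},\qquad
u_S=\sum_{k\in S}u_k\in C_b((0,1])\quad(S\subset\N).
\end{equation}
The $a_k$ are pairwise orthogonal positive elements of $A$ of norm one. The map
\begin{equation}\label{linf}
\ell^\infty\to A,\qquad
(\lambda_k)\mapsto\Bigl(\sum_k\lambda_kg_k\Bigr)(h),
\end{equation}
is a linear contraction. It is isometric, because multiplying the image of
$(\lambda_k)$ by $a_j$ gives $\lambda_ja_j^2$.

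\begin{proof}[Proof of Theorem~\ref{A}]
If a separable $A$ had a nonreflexive Hilbert module, then (c) would hold by
Lemma~\ref{count}. By \eqref{linf}, $A$ would contain the nonseparable space
$\ell^\infty$.
\end{proof}

\begin{lem}\label{sum}
The sequence $(L_k)$ in \eqref{data} is summable. Let $(x_k)\in P$, and put
$s_n=\sum_{k\le n}x_k$ and $s=\Sigma(x_k)$. Then:
\begin{enumerate}
\item $s_ny\to sy$ in norm for all $y\in J$;
\item $\|s\|\le\sup_n\|s_n\|$;
\item if $x_k=0$ for $k\notin S$, then $s=s\,u_S(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $g$ is continuous and vanishes near $0$, then $s_ng(h)$ is eventually
constant. The elements $g(h)z$, with $g$ of this kind and $z\in A^1$, are dense
in $J$. Since $(s_n)$ is bounded, $y\mapsto\lim_ns_ny$ is a bounded module map
on $J$. Let $s\in A^1$ implement it. Then (1) holds, and (2) follows from
Lemma~\ref{beta}.

In the situation of (3) we have $s_nu_S(h)=s_n$ and $u_S(h)h\in J$. So
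$su_S(h)h=sh$, and \eqref{cancel} gives (3). Taking $S=\N$ shows that $s\in A$.
Condition (S1) follows from (1), because $L_k^*\subset J$.

To prove (S2), let $b\in A$ satisfy $L_kb=0$ for all $k$. Choose $n_k$ so large
that, with $v_k=g_k^{1/n_k}$, the element $r_k=x_k-x_kv_k(h)\in L_k$ has norm at
most $2^{-k}$. Put $v=\sum_kv_k$. By (1), $s(1-v(h))h=\sum_kr_kh$, and hence
\[
s=s\,v(h)+\sum_kr_k.
\]
The series $hv(h)=\sum_khv_k(h)$ converges in norm, and $v_k(h)b=0$ for each
$k$. So $hv(h)b=0$, and $v(h)b=0$ by \eqref{cancel}. Since also $r_kb=0$ for
each $k$, we get $sb=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{count}, each of (a) and (b) implies (c). By Lemma~\ref{sum}, (c)
implies (d), and \eqref{linf} gives the assertion about $\ell^\infty$. Clearly
(e) implies (a). It remains to show that (d) implies (b) and (e).

Let $(L_k)$ be summable. By uniqueness, $\Sigma:P\to A$ is a linear left module
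map. Conditions (S1) and (S2) pass to norm limits, so $\Sigma$ has closed graph
and is bounded. Choose positive $a_k\in L_k$ of norm one. They are pairwise
orthogonal. Consider either of the following:
\begin{itemize}
\item $M=\ell^2(A)$, and $m_k$ has the entry $a_k$ in place $k$ and zeros
elsewhere;
\item $M=\ov{bA}$ with $b=\sum_k2^{-k}a_k$, and $m_k=a_k$.
\end{itemize}
In both cases $\ip{m_k}{m_l}=\delta_{kl}a_k^2$, and $\|\ip{m_k}m\|\to0$ for
each $m\in M$.

Let $f\in M'$. Since $m_k=\lim_nm_ka_k^{1/n}$, we have $f(m_k)\in L_k$. Since
$\|\sum_{k\le n}m_k\|=1$, the sequence $(f(m_k))$ lies in $P$ and has norm at
most $\|f\|$. Therefore
\[
F(f)=\Sigma\bigl(f(m_k)\bigr)
\]
defines an element $F\in M''$. We have $F(\wh m_k)=a_k^2$, which has norm one
for every $k$. For $m\in M$, on the other hand, $m(\wh m_k)=\ip{m_k}m\to0$. So
$F\notin M$.
\end{proof}

\section{Dense subalgebras of factors}

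We use the following consequence of Pedersen's up-down theorem \cite{Pe}; see
also \cite[\S II.4]{Ta}.

\medskip\noindent
\textbf{Pedersen's theorem.}
\emph{Let $A$ be a weakly dense $C^*$-subalgebra of a $\sigma$-finite von
Neumann algebra $\cM$. If $A$ contains the strong limit of each of its bounded
increasing sequences of self-adjoint elements, then $A=\cM$.}
\medskip

In this section, infinite sums are strong sums unless stated otherwise.

\begin{proof}[Proof of Theorem~\ref{D}]
Suppose first that $\cM_0\subset A$. Choose nonzero orthogonal projections
$p_1,p_2,\dots$ whose sum $p$ lies in $\cM_0$, and put $L_k=Ap_k$. If
$x_k\in L_k$ have bounded partial sums, then $\sum_kx_k$ converges strongly to
an element of $\cM p\subset A$. This element satisfies (S1) and (S2). By
Theorem~\ref{C}, $A$ is not $C^*$-reflexive.

Now suppose that $A$ is not $C^*$-reflexive. Identify $A^1$ with
$A+\C1\subset\cM$. Take $h$ as in Theorem~\ref{C}(c), with the data
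\eqref{data}. Let $p_k\in\cM$ be the support projection of $a_k$. We first show
that, along a subsequence, $\Sigma$ is the strong sum. We then cut general
positive series into pieces to which this applies.

\smallskip\noindent
\emph{Step 1: passing to strong sums.}
Let $q\in\cM$ be the kernel projection of $h$. It commutes with every
$u_S(h)$, and $q\,u_k(h)=0$ for each $k$. So if $S\cap T$ is finite, the
positive elements $q\,u_S(h)$ and $q\,u_T(h)$ are orthogonal. There is an
uncountable family of infinite subsets of $\N$ with pairwise finite
intersections. Since $\cM$ is $\sigma$-finite, $q\,u_S(h)=0$ for some infinite
$S$.

Let $(x_k)\in P$ be supported in $S$, and use the notation of Lemma~\ref{sum}.
By part (3) of that lemma $sq=0$, and clearly $s_nq=0$. By part (1),
$s_nh\to sh$. Hence $s_n\to s$ strongly. It follows that
$s_n=s\sum_{k\le n}p_k$ and $s=s\sum_kp_k$. So
$\sum_{k\le n}x_kx_k^*=s_ns_n^*$ increases to $ss^*\in A$.

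Discard the indices outside $S$ and renumber. For a finite set $F\subset\N$ put
\[
p_F=\sum_{k\in F}p_k,\qquad
C_F=\Bigl\{\sum_{k\in F}x_kx_k^*:\ x_k\in L_k\Bigr\}.
\]
We have proved the following.
\begin{itemize}
\item[$(*)$] If the finite sets $F_j$ are pairwise disjoint, $c_j\in C_{F_j}$,
and $\sum_jc_j$ has bounded partial sums, then $\sum_jc_j\in A$.
\end{itemize}

\smallskip\noindent
\emph{Step 2: cutting a positive element.}
Let $\rho$ be a normal state or a normal semifinite trace on $\cM$. We claim:
\begin{itemize}
\item[$(**)$] Let $d\in A_+$ with $\rho(d)<\infty$, let $e\in\cM$ be a
projection with $e\precsim p_F$, and let $\e>0$. Then there is $c\in C_F$ with
$c\le d$ and
\[
\rho(d-c)<\rho\bigl(d^{1/2}(1-e)d^{1/2}\bigr)+\e.
\]
\end{itemize}
Indeed, $\psi(z)=\rho(d^{1/2}zd^{1/2})$ is a normal positive functional. Write
$e=vp_Fv^*$ with $v\in\cM$ a partial isometry. By Kaplansky density, $v$ is a
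strong$^*$ limit of contractions in $A$. So some contraction $y\in A$ satisfies
$\psi(yp_Fy^*)>\psi(e)-\e$. This inequality persists when $p_F$ is replaced by
$\sum_{k\in F}a_k^{2/n}$ with $n$ large. Put $x_k=d^{1/2}ya_k^{1/n}\in L_k$ and
$c=\sum_{k\in F}x_kx_k^*$. This element has the required properties.

\smallskip\noindent
\emph{Step 3: the case where every tail $\sum_{k\ge n}p_k$ is an infinite
projection.}
In a $\sigma$-finite factor, all infinite projections are equivalent to $1$. So
for each $n$ there are projections $e_m\uparrow1$ with
$e_m\sim p_{\{n,\dots,m\}}$. Fix a faithful normal state $\omega$. Given
$d\in A_+$, $n\in\N$ and $\e>0$, statement $(**)$ therefore provides a finite set
$F\subset[n,\infty)$ and $c\in C_F$ with $c\le d$ and $\omega(d-c)<\e$.

Let $b=\sum_jb_j$ be a bounded sum of elements $b_j\in A_+$. Put $d_0=0$.
Recursively choose pairwise disjoint finite sets $F_j$ and elements
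$c_j\in C_{F_j}$ and $d_j\in A_+$ with
\[
d_{j-1}+b_j=c_j+d_j,\qquad\omega(d_j)<1/j.
\]
Then $\sum_{j\le n}b_j=\sum_{j\le n}c_j+d_n$. So $b-\sum_jc_j$ is positive and
$\omega$ vanishes on it. Thus $b=\sum_jc_j$, which lies in $A$ by $(*)$.
Pedersen's theorem gives $A=\cM$.

\smallskip\noindent
\emph{Step 4: the case where some tail is a finite projection.}
This projection is a sum of infinitely many nonzero projections, so $\cM$ is of
type II. Let $\tau$ be a faithful normal semifinite trace on $\cM$. After
discarding finitely many indices, $0<\tau(p_k)<\infty$ for all $k$.

We claim that a bounded sum $b=\sum_jb_j$ of elements of $A_+$ lies in $A$
whenever $\tau(b)<\infty$. Put $\delta_j=2^{-j-1}\tau(p_j)$. After removing an
initial partial sum and grouping terms, we may assume $\tau(b_j)\le\delta_j$
for all $j$.

Put $d_0=0$. Suppose $d_{j-1}\in A_+$ is given with
$\tau(d_{j-1})\le\delta_j$. Let $z=d_{j-1}+b_j$ and $r_j=\min(z,2^{-j})\in A_+$.
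The support projection $e$ of $z-r_j$ satisfies
\[
\tau(e)\le2^j\tau(z)\le\tau(p_j),
\]
so $e\precsim p_j$. Applying $(**)$ to $d=z-r_j$ gives $c_j\in C_{\{j\}}$ and
$d_j\in A_+$ with
\[
d_{j-1}+b_j=r_j+c_j+d_j,\qquad\tau(d_j)\le\delta_{j+1}.
\]
Summing these identities shows that $b-\sum_jr_j-\sum_jc_j$ is positive and has
trace $\lim_j\tau(d_j)=0$. So it is zero. The series $\sum_jr_j$ converges in
norm, and $\sum_jc_j\in A$ by $(*)$. This proves the claim.

Suppose a positive contraction $y\in A$ has support projection $e$ of finite
trace. Since $y^{1/n}\uparrow e$, the claim gives $e\in A$. The claim also shows
that Pedersen's theorem applies to $eAe\subset e\cM e$. Hence
\begin{equation}\label{corner}
e\cM e\subset A
\end{equation}
for every such $e$. In particular, $p=p_1$ lies in $A$.

We next show that $\cM p\subset A$. Write $\|z\|_2=\tau(z^*z)^{1/2}$, and let
$z\in\cM p$. By Kaplansky density, $Ap$ is $\|\cdot\|_2$-dense in $\cM p$. So
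$z=\sum_{n\ge0}z_n$ in $\|\cdot\|_2$, with $z_n\in Ap$ and
$\|z_n\|_2\le4^{-n}$ for $n\ge1$. For $n\ge1$ let $\phi_n(t)=\min(1,2^{-n}/t)$,
with $\phi_n(0)=1$, and put
\[
z_n'=z_n\phi_n(|z_n|),\qquad w_n=z_n-z_n'.
\]
Both elements lie in $Ap$, and $\|z_n'\|\le2^{-n}$. The right support of $w_n$
is the spectral projection of $|z_n|$ for $(2^{-n},\infty)$. Its trace is at
most $4^n\|z_n\|_2^2\le4^{-n}$. The left support of $w_n$ has the same trace.

Choose $\e_n>0$ so that $y=p+\sum_n\e_nw_nw_n^*$ converges in norm. The support
$e$ of $y\in A$ has finite trace, and $w_n=ew_ne$ for all $n$. The series
$\sum_nz_n'$ converges in norm in $Ap$, hence also in $\|\cdot\|_2$. So
\[
w=z-z_0-\sum_{n\ge1}z_n'
\]
is the $\|\cdot\|_2$-sum of the $w_n$, and therefore $w=ewe$. By
\eqref{corner}, $w\in A$. Hence $z\in A$.

Thus $A$ contains $\cM p$, and so it contains $\cM p\cM$. Every finite
projection is a finite sum of projections subequivalent to $p$. It follows that
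$\cM_0\subset A$.
\end{proof}

\section{Simple algebras}

\begin{proof}[Proof of Theorem~\ref{E}]
(1) Choose an extreme tracial state. Its GNS representation is faithful because
$A$ is simple, and it generates a finite factor $\cM$. If $\cM$ is
finite-dimensional, then $A$ is $C^*$-reflexive by Theorem~\ref{A}. Otherwise
$\cM$ is a $\mathrm{II}_1$ factor, and by Theorem~\ref{D} the algebra $A$ is
$C^*$-reflexive unless $A=\cM$. Conversely, a $\mathrm{II}_1$ factor is not
$C^*$-reflexive, again by Theorem~\ref{D}.

(2) Suppose $A$ is not $C^*$-reflexive, and use \eqref{data} and
Lemma~\ref{sum}. By pure infiniteness there are $c_k\in A$ with
$c_k^*a_k^2c_k=1$. The elements $w_k=a_kc_k$ are isometries with orthogonal
ranges, and $w_k^*\in L_k$.

Let $b_k\in A_+$ have bounded partial sums. Then $(b_k^{1/2}w_k^*)\in P$; put
$s=\Sigma(b_k^{1/2}w_k^*)$. By (S1), $sw_k=b_k^{1/2}$. Hence for every $n$,
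\[
ss^*\ge\sum_{k\le n}sw_kw_k^*s^*=\sum_{k\le n}b_k.
\]
Let $c$ be any upper bound of these partial sums, and put $z=(c+\e)^{-1/2}$
with $\e>0$. Lemma~\ref{sum}(2), applied to $(zb_k^{1/2}w_k^*)$, gives
$\|zs\|\le1$. Thus $ss^*\le c+\e$ for all $\e>0$. So $ss^*$ is the supremum of
the partial sums, and $A$ is monotone $\sigma$-complete.

For the converse we use order limits in the manner of Kadison and Pedersen
\cite{KP}. Suppose $A$ is monotone $\sigma$-complete. Let $V$ be the complex
linear span of the bounded increasing sequences of self-adjoint elements of
$A$. The supremum is additive and positively homogeneous on such sequences, so
it extends to a linear map $\operatorname{Lim}:V\to A$. This map sends an
eventually constant sequence to its eventual value.

For invertible $c$, the map $y\mapsto c^*yc$ is an order isomorphism, so it
commutes with $\operatorname{Lim}$. For $b\in A$ and a real number $r>\|b\|$,
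\[
4r\,yb=\sum_{\lambda^4=1}\lambda\,(b+\lambda r)^*\,y\,(b+\lambda r),
\]
and each $b+\lambda r$ is invertible. Hence, for $(y_n)\in V$, we have
$(y_nb)\in V$ and $\operatorname{Lim}(y_nb)=(\operatorname{Lim}y_n)\,b$.

Since $A$ is purely infinite, it has nonzero orthogonal projections
$p_1,p_2,\dots$. Let $x_k\in Ap_k$ have bounded partial sums $s_n$. The identity
\[
4x_k=\sum_{\lambda^4=1}\lambda\,(x_k+\lambda p_k)(x_k+\lambda p_k)^*
\]
shows that $(s_n)\in V$. Put $s=\operatorname{Lim}s_n$. Whenever $s_nb$ is
eventually constant, $sb$ equals its eventual value. This gives (S1) and (S2).
So $(Ap_k)$ is summable, and $A$ is not $C^*$-reflexive by Theorem~\ref{C}.
\end{proof}

\end{document}
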